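\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bs}{\mathbf{s}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title{Liouville integrability of Yang-Baxter maps\\ with polynomial Lax matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang-Baxter maps are studied whose Lax matrices are $n\times n$ matrix polynomials with commuting invertible leading coefficients. Re-factorization defines a birational symplectic Yang-Baxter map on every pair of symplectic leaves of the Sklyanin bracket. The transfer maps of any period are proved to be Liouville integrable, with a common complete set of polynomial integrals. No restriction is placed on the size, the degrees, the leaves or the Jordan form of the leading coefficients. The spectrum of the monodromy matrix gives a complete set precisely when its leading coefficient is regular. For diagonal leading coefficients the missing integrals are given explicitly, which covers the interaction of matrix KdV solitons.
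\end{abstract}

\tableofcontents

\section{Introduction} \label{intro}

The study of set theoretical solutions of the quantum Yang-Baxter equation was proposed by Drinfeld \cite{drin}. Veselov \cite{ves} called them Yang-Baxter (YB) maps and considered their commuting transfer maps, which preserve the spectrum of the monodromy matrix when a Lax matrix exists. Reshetikhin and Veselov \cite{rv} showed that this dynamics is symplectic if the Lax matrices run over symplectic leaves of the Sklyanin bracket.

Kouloukas and Papageorgiou \cite{kp} constructed Poisson YB maps from $2\times2$ binomials $X-\zeta K(\alpha)$, where the invertible matrices $K(\alpha)$ commute. For $n\times n$ binomials they found a re-factorization formula and conjectured its YB property. They also recorded the expectation that transfer maps are Liouville integrable.

For generic matrices the YB property is by now understood. The case $K=I$ is due to Odesskii \cite{od}, a change of variables reduces the general case to it, and the YB and Poisson properties for all $n$ are stated in \cite{akp}. Shapiro \cite{sh} classified the symplectic leaves of monic matrix polynomials and factorized the generic ones. Birationality of multiplication is also known for slices in the affine Grassmannian, see \cite{kpw}.

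Liouville integrability has been obtained under genericity assumptions or in examples. For a generic leading coefficient of the monodromy matrix one can use the spectral curve or separated variables \cite{mv,hm,gklo,ep}. In degree one the spectral invariants are the functions of Mishchenko and Fomenko \cite{mf}. These are complete on regular orbits for every regular shift \cite{crr}, and on a given orbit for a suitable shift \cite{py}. Several low dimensional maps are treated in \cite{kp,akp}. In general, however, the spectrum does not give enough integrals. This was observed in \cite{rv} for the matrix KdV solitons of Goncharenko and Veselov \cite{gv}, whose complete investigation was left open there.

The aim of this paper is to prove Liouville integrability with no genericity assumption. We take arbitrary symplectic leaves of $n\times n$ matrix polynomials of arbitrary degrees, and require only that their leading coefficients be invertible and commute. We show that re-factorization always defines a birational symplectic YB map (Theorem \ref{YB}). Our main result is that all its transfer maps of a given period share a complete set of polynomial integrals (Theorem \ref{main}). We also determine exactly when the spectral invariants suffice, and we give explicit complete sets for diagonal leading coefficients (Theorem \ref{explicit}).

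Some of the tools are borrowed. Companion matrices are used as in \cite{mivy}. Lemma \ref{tri} is a form of the symplectic property of the Springer resolution \cite{cg}, and we use it in the spirit of Ginzburg's work on the global nilpotent cone \cite{gin}. Lemma \ref{ziglin} is due to Ziglin \cite{zig}. Limits of commutative subalgebras go back to Vinberg \cite{vin}, and for the Sklyanin bracket they are studied in \cite{ir}.

Section \ref{defs} fixes the terminology. The YB maps are constructed in section \ref{maps}. Section \ref{integr} contains the proof of integrability, followed by examples and degenerate limits. Section \ref{concl} lists what remains open.

\section{Yang-Baxter maps and transfer maps} \label{defs}

We work over $\C$, and identities between rational maps are meant at a generic point. A point is identified with its Lax matrix. So the phase spaces $\Sigma_1,\Sigma_2,\dots$ are irreducible varieties of matrix polynomials in a spectral parameter $\zeta$, and the index plays the role of the YB parameter.

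We consider birational maps $R_{ij}:(L_i,L_j)\mapsto(\tilde L_i,\tilde L_j)$ of $\Sigma_i\times\Sigma_j$ that solve the Lax equation
\begin{equation} \label{lax}
\tilde L_i(\zeta)\tilde L_j(\zeta)=L_j(\zeta)L_i(\zeta).
\end{equation}
They form a {\em YB map} if $R_{23}R_{13}R_{12}=R_{12}R_{13}R_{23}$ for any three of the spaces. The map $R_{ij}$ is {\em quadrirational} if $(L_i,L_j)\mapsto(\tilde L_i,L_j)$ and $(L_i,L_j)\mapsto(L_i,\tilde L_j)$ are also birational.

A {\em chain} of period $N\ge2$ is a product $\Sigma_1\times\dots\times\Sigma_N$. Its {\em monodromy matrix} is $M=L_N\cdots L_1$. Two moves can be applied to such an ordered product:
\begin{itemize}
\item[(a)] two neighbouring factors are re-factorized by (\ref{lax});
\item[(b)] the factor at one end is moved to the other end.
\end{itemize}
By a {\em transfer map} we mean any composition of these moves that restores the original ordered list of spaces. This includes Veselov's maps
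$$T_i=R_{i,i+N-1}\cdots R_{i,i+2}R_{i,i+1}\qquad(\text{indices modulo }N)$$
and the maps of periodic staircase initial value problems \cite{pnc,kp}.

A set of functions on an irreducible symplectic variety of dimension $2q$ is {\em complete} if they are in involution and $q$ of them are functionally independent. A symplectic map is {\em Liouville integrable} if it has a complete set of integrals. For rational functions, functional and algebraic independence are the same.

\section{Symplectic Yang-Baxter maps associated to polynomial $n\times n$ Lax matrices} \label{maps}

\subsection{Symplectic leaves}

For $K\in GL_n(\C)$ and $d\ge1$, let $\mathcal{L}^{n,d}_K$ be the space of $n\times n$ matrix polynomials $L(\zeta)=\zeta^dK+O(\zeta^{d-1})$. It carries the Sklyanin bracket \cite{skl}
\begin{equation*}
\{L(\zeta)\overset{\otimes}{,}L(\eta)\}=\Big[\frac{r}{\zeta-\eta},L(\zeta)\otimes L(\eta)\Big],
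\end{equation*}
where $r$ permutes the tensor factors. Equivalently, for $c\in\C$ and $\phi\in\Mat_n(\C)$,
\begin{equation} \label{ham}
\{\tr(\phi L(c)),L(\zeta)\}=\frac{L(c)\phi L(\zeta)-L(\zeta)\phi L(c)}{c-\zeta}.
\end{equation}
Multiplication of matrix polynomials is a Poisson map, and so is multiplication on either side by a constant invertible matrix.

The {\em type} of $L$ is the list $\bs=(s_1,\dots,s_n)$ of monic diagonal entries of its Smith normal form, with $s_1\,|\,s_2\,|\cdots|\,s_n$. So $s_1\cdots s_k$ is the greatest common divisor of the $k\times k$ minors, and $\sum\deg s_i=nd$. Types are multiplied entrywise.

Let $\Sigma_K(\bs)\subset\mathcal{L}^{n,d}_K$ be the set of polynomials of type $\bs$. By \cite[Theorem 2.2]{sh}, the non-empty sets $\Sigma_I(\bs)$ are exactly the symplectic leaves of $\mathcal{L}^{n,d}_I$. The same then holds for $\Sigma_K(\bs)=\Sigma_I(\bs)K$. For $d=1$, a leaf consists of the binomials $(\zeta-X)K$ with $X$ in one conjugacy class.

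Put $\Lambda_0=\C[\zeta]^n$, and let $W\subset\Lambda_0$ consist of the vectors $v=\sum_{j<d}v_j\zeta^j$. Then $\Lambda_0=W\oplus L\Lambda_0$, and we denote by $\rho$ the projection to $W$. The {\em companion matrix} of $L$ is the operator on $W$ given by
\begin{equation} \label{comp}
C(L)v=\rho(\zeta v)=\zeta v-LK^{-1}v_{d-1}.
\end{equation}
Its characteristic polynomial is $\det L/\det K$, and its conjugacy class is determined by the type of $L$ and determines it. In particular the leaves are locally closed. We include a proof of the next known fact (cf.\ \cite{sh}).

\begin{lem} \label{dim}
A leaf $\Sigma_K(\bs)$ is irreducible, of dimension $\sum_i(2i-n-1)\deg s_i$.
\end{lem}

\paragraph{Proof:}
Let $E=\bigoplus\C[\zeta]/(s_i)$. The module homomorphisms $\iota:\Lambda_0\to E$ that are bijective on $W$ form an open subset of a vector space of dimension $n\sum\deg s_i$. The kernel of such an $\iota$ is $L\Lambda_0$, for the element of $\Sigma_K(\bs)$ defined by
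$$Lu=\zeta^dKu-(\iota|_W)^{-1}\iota(\zeta^dKu),\qquad u\in\C^n.$$
Every element of the leaf arises in this way. The fibres of $\iota\mapsto L$ are free orbits of $\mathrm{Aut}\,E$, a group of dimension $\sum_{i,j}\deg\gcd(s_i,s_j)=\sum_i(2n-2i+1)\deg s_i$. \qed

\subsection{Re-factorization on arbitrary leaves}

The next proposition is a polynomial version of the birationality of convolution in the affine Grassmannian (cf.\ \cite{kpw}). The determinants of the two factors may have common roots.

\begin{prop} \label{fact}
Let $\Sigma_{K_1}(\mathbf a)$ and $\Sigma_{K_2}(\mathbf b)$ be any two leaves. The pairs $(L_1,L_2)$ whose product has type $\mathbf{ab}$ form a dense open set, and multiplication is injective on this set. It defines a birational symplectic map
$$\Sigma_{K_1}(\mathbf a)\times\Sigma_{K_2}(\mathbf b)\dashrightarrow\Sigma_{K_1K_2}(\mathbf{ab}).$$
\end{prop}

\paragraph{Proof:}
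For $k=1,\dots,n$ write $\bigwedge^kL_1=a_1\cdots a_kB_1$ and $\bigwedge^kL_2=b_1\cdots b_kB_2$. The matrix polynomials $B_1,B_2$ vanish nowhere. The product has type $\mathbf{ab}$ iff $B_1(c)B_2(c)\neq0$ for every $k$ and every root $c$ of $\det(L_1L_2)$. These are finitely many open conditions.

Each of them can be satisfied. Indeed, for $g\in GL_n(\C)$ the polynomial $gL_2K_2^{-1}g^{-1}K_2$ lies in the same leaf as $L_2$, and this change moves the image of $B_2(c)$ by $\bigwedge^kg$. Since $\bigwedge^k\C^n$ is an irreducible representation, these images do not all lie in $\ker B_1(c)$. The first claim now follows from the irreducibility of the leaves.

Suppose next that $L_1L_2$ has type $\mathbf{ab}$, and put $\Lambda_1=L_1\Lambda_0$, $\Lambda_2=L_1L_2\Lambda_0$. For free $\C[\zeta]$-submodules $\Lambda,\Lambda'\subset\C(\zeta)^n$ of rank $n$, let $\delta(\Lambda,\Lambda')=\dim_\C\Lambda/(\Lambda\cap\Lambda')$. Fix $k$ and take $\Lambda=a_k\Lambda_0$, $\Lambda'=b_k^{-1}\Lambda_2$. The Smith forms of $L_1$, $L_2$ and $L_1L_2$ give respectively
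$$\delta(\Lambda,\Lambda_1)=\sum_{i>k}\deg\frac{a_i}{a_k},\quad
\delta(\Lambda_1,\Lambda')=\sum_{i>k}\deg\frac{b_i}{b_k},\quad
\delta(\Lambda,\Lambda')=\sum_{i>k}\deg\frac{a_ib_i}{a_kb_k}.$$
Hence
$$\dim\Lambda/(\Lambda\cap\Lambda_1\cap\Lambda')\le\delta(\Lambda,\Lambda_1)+\delta(\Lambda_1,\Lambda')=\dim\Lambda/(\Lambda\cap\Lambda'),$$
which forces $\Lambda\cap\Lambda'\subset\Lambda_1$.

Choose a basis $e_i$ of $\Lambda_0$, depending only on the product $L_1L_2$, such that the $a_ib_ie_i$ form a basis of $\Lambda_2$. Then $a_ke_k\in\Lambda\cap\Lambda'\subset\Lambda_1$ for every $k$. Comparing codimensions in $\Lambda_0$, we get $\Lambda_1=\bigoplus\C[\zeta]a_ke_k$. So the product determines $\Lambda_1$. It also determines $L_1$: if $L_1'\Lambda_0=L_1\Lambda_0$, then $L_1^{-1}L_1'$ is a polynomial that tends to $I$ at infinity. This proves injectivity.

By Lemma \ref{dim} the source and the target are irreducible of the same dimension, so the map is birational. It is Poisson, hence symplectic. \qed

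\begin{thm} \label{YB}
Let $K_1,K_2,\dots$ be commuting invertible matrices and let $\Sigma_j=\Sigma_{K_j}(\bs_j)$ be arbitrary leaves. For generic $(L_i,L_j)$, equation (\ref{lax}) has exactly one solution in $\Sigma_i\times\Sigma_j$. The resulting maps $R_{ij}$ are birational and symplectic, and they form a YB map.
\end{thm}

\paragraph{Proof:}
Since $K_iK_j=K_jK_i$, multiplication in the two orders gives birational symplectic maps to the same leaf, and $R_{ij}$ is one of them followed by the inverse of the other. Uniqueness is the injectivity in Proposition \ref{fact}. Both sides of the YB equation send $(L_1,L_2,L_3)$ to a triple with $L_1'L_2'L_3'=L_3L_2L_1$. The triple product is birational, by Proposition \ref{fact} applied twice, so the two sides agree. \qed

\medskip
All transfer maps of these leaves are therefore birational and symplectic.

\subsection{Binomial Lax matrices}

For binomials with disjoint spectra the map has a closed form. When $A=B=I$ it is the formula of \cite{od}.

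\begin{prop} \label{binom}
Let $A,B$ be commuting invertible matrices, and let $\det(X-\zeta A)$ and $\det(Y-\zeta B)$ be coprime. Put $\hat X=BXA^{-1}B^{-1}$, $\hat Y=YB^{-1}$, and let $\Xi$ be the unique solution of $\Xi\hat Y-\hat X\Xi=I$. On the leaves through $X-\zeta A$ and $Y-\zeta B$, the map of Theorem \ref{YB} is $(X,Y)\mapsto(U,V)$, where
\begin{equation} \label{UV}
U=(\hat Y-\Xi^{-1})A,\qquad V=A^{-1}(\hat X+\Xi^{-1})AB.
\end{equation}
This map is quadrirational.
\end{prop}

\paragraph{Proof:}
The two leaves contain a point where $\hat X,\hat Y$ are upper triangular. There $\Xi$ is upper triangular with diagonal entries $(\hat y_{ii}-\hat x_{ii})^{-1}$, so $\Xi$ is generically invertible. The matrices
$$\hat U=\hat Y-\Xi^{-1}=\Xi^{-1}\hat X\Xi,\qquad \hat V=\hat X+\Xi^{-1}=\Xi\hat Y\Xi^{-1}$$
are conjugate to $\hat X$ and $\hat Y$, and they satisfy $(\hat U-\zeta)(\hat V-\zeta)=(\hat Y-\zeta)(\hat X-\zeta)$. Multiplying on the right by $AB$ gives $(U-\zeta A)(V-\zeta B)=(Y-\zeta B)(X-\zeta A)$. Finally $\Xi^{-1}=\hat Y-\hat U=\hat V-\hat X$, so each of the pairs $(U,Y)$ and $(X,V)$ determines $(X,Y)$ rationally. \qed

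\begin{rem}
Formula (\ref{UV}) is a rational map of $\Mat_n\times\Mat_n$. It is a Poisson YB map, because this holds on generic leaves. By the uniqueness statement \cite[Proposition 4.1]{kp}, it agrees with the recursive formula given there wherever both are defined. That formula is defined generically: at $X=xA$, $Y=yB$ the matrix inverted in it equals $-\det A\,(x-y)^{n-1}I$. This confirms the conjecture of \cite{kp} for all $n$. Quadrirationality can fail when the spectra overlap, since for $\Sigma_i=\Sigma_j$ the map $R_{ij}$ is the permutation.
\end{rem}

\section{Liouville integrability of the transfer maps} \label{integr}

Consider a chain of leaves $\Sigma_j=\Sigma_{K_j}(\bs_j)$, $j=1,\dots,N$, with commuting $K_j$. Put $K=K_1\cdots K_N$ and $\bs=\bs_1\cdots\bs_N$. By Proposition \ref{fact}, the monodromy matrix is a birational symplectic map from the chain to the single leaf $\Sigma=\Sigma_K(\bs)$. We write $\dim\Sigma=2q$ and
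$$M(\zeta)=(\zeta^d+\mu\,\zeta^{d-1}+\cdots)K\in\Sigma .$$

\begin{thm} \label{main}
For any such chain there are $q$ functionally independent polynomials in the coefficients of $M$ which are in involution and are integrals of every transfer map. In particular all transfer maps are Liouville integrable.
\end{thm}

The {\em spectral invariants} are the coefficients of $\det(M(\zeta)-w)\in\C[\zeta,w]$. A matrix is {\em regular} if all its eigenspaces are one dimensional. When $K$ is diagonalizable, we denote its eigenspaces by $V_\kappa$, the projections to them by $\pi_\kappa$, and the diagonal blocks of $\mu$ by $\mu_\kappa=\pi_\kappa\mu|_{V_\kappa}$.

\begin{thm} \label{explicit}
Let $\Sigma=\Sigma_K(\bs)$ be any leaf of positive dimension.
\begin{itemize}
\item[\rm(i)] The spectral invariants are complete on $\Sigma$ iff $K$ is regular.
\item[\rm(ii)] Let $K$ be diagonalizable, let $G$ be an invertible regular matrix commuting with $K$, and put $G_\kappa=G|_{V_\kappa}$. Then the coefficients of
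\begin{equation} \label{ints}
\det(M(\zeta)-w)\qquad\text{and}\qquad\det(\zeta+\mu_\kappa-wG_\kappa)\quad\text{for all }\kappa
\end{equation}
are complete on $\Sigma$. If $\Sigma$ comes from a chain and $G$ commutes with all $K_j$, they are integrals of every transfer map.
\end{itemize}
For both complete sets, every component of every non-empty level set is Lagrangian.
\end{thm}

If all $K_j$ are diagonal, $G$ can be any diagonal matrix with distinct non-zero entries. We prove Theorem \ref{explicit} first and then deduce Theorem \ref{main} from part (i).

\subsection{Spectral and linear integrals}

Let $\mathcal F$ be the Poisson algebra of functions on the closure of $\Sigma$ that are polynomial in the coefficients of $M$. Formula (\ref{ham}) with $\phi=kM(c)^{k-1}$ gives
$$\{\tr M(c)^k,M(\zeta)\}=\frac{k\,[M(c)^k,M(\zeta)]}{c-\zeta},$$
so the spectral invariants are in involution.

For $\nu$ commuting with $K$, put $h_\nu=\tr(\nu\mu)$. The coefficient of $c^{d-1}$ in (\ref{ham}), with $\phi=K^{-1}\nu$, gives
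\begin{equation} \label{moment}
\{h_\nu,M\}=[\nu,M],\qquad \{h_\nu,h_{\nu'}\}=h_{[\nu',\nu]}.
\end{equation}
In particular the $h_\nu$ commute with the spectral invariants.

We call $f\in\mathcal F$ {\em cyclic} if $f(PQ)=f(QP)$ for all $j$, all $P\in\Sigma_I(\bs_j)$ and all $Q\in\Sigma_K(\bs/\bs_j)$. Both products lie in the closure of $\Sigma$, by Proposition \ref{fact}.

\begin{lem} \label{cyc}
The cyclic functions form a Poisson subalgebra of $\mathcal F$, which contains the spectral invariants and all $h_\nu$. A cyclic function that is invariant under conjugation of $M$ by $K_1,\dots,K_N$ is an integral of every transfer map.
\end{lem}

\paragraph{Proof:}
Both $(P,Q)\mapsto PQ$ and $(P,Q)\mapsto QP$ are Poisson maps, so we have a Poisson subalgebra. The spectral invariants are clearly cyclic. If $p$ and $p'$ are the subleading coefficients of $P$ and $QK^{-1}$, then $\mu(PQ)=p+p'$ and $\mu(QP)=KpK^{-1}+p'$. Hence $h_\nu$ is cyclic.

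Move (a) does not change the product of the factors. Move (b) interchanges $L_jQ'$ and $Q'L_j$, where $Q'$ is the product of the other factors. With $P=L_jK_j^{-1}$ and $Q=K_jQ'$ we have
$$f(L_jQ')=f(PQ)=f(QP)=f(K_jQ'L_jK_j^{-1})=f(Q'L_j). \eqno\qed$$

\subsection{The symplectic form on isospectral families}

Let $\omega$ be the symplectic form of a leaf, normalized by $\omega(\{f,\cdot\},\,\cdot\,)=\dd f$. We first show that, up to sign, $\omega$ is the pull-back of the Kirillov-Kostant form by the companion matrix $C=C(L)$.

\begin{lem} \label{form}
Let $\delta L,\delta'L$ be tangent to a leaf at $L$, and let $\delta C,\delta'C$ be the corresponding variations of $C$. There is an operator $x$ on $W$ with $\delta C=[x,C]$ and $\omega(\delta L,\delta'L)=-\tr(x\,\delta'C)$.
\end{lem}

\paragraph{Proof:}
By linearity we may assume that $\delta L$ is the Hamiltonian vector (\ref{ham}) of $f=\tr(\phi L(c))$. Then
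$$\delta L=aL-Lb,\qquad a=\frac{L(\zeta)-L(c)}{\zeta-c}\,\phi,\qquad b=\phi\,\frac{L(\zeta)-L(c)}{\zeta-c}.$$
Let $\Res$ denote the coefficient of $\zeta^{-1}$ in the expansion at infinity, and put $\ell(v)=\Res(L^{-1}v)$. Then $\ell\circ\rho=\ell$, and $\ell(v)=K^{-1}v_{d-1}$ for $v\in W$. By (\ref{comp}), $\delta C\,v=-\delta L\,\ell(v)$, and likewise for $\delta'$.

Define $xv=\rho(av)$. Then
$$[x,C]v=-\rho(aL\,\ell(v))=-\rho(\delta L\,\ell(v))=\delta C\,v .$$
The operator $x\,\delta'C$ factors through $\ell:W\to\C^n$, so
$$\tr(x\,\delta'C)=-\tr\Res(L^{-1}a\,\delta'L)=-\tr\Res\frac{\phi\,\delta'L}{\zeta-c}=-\tr(\phi\,\delta'L(c)).$$
The term omitted in the second equality is $O(\zeta^{-2})$. The last expression is $-\dd f(\delta'L)$. \qed

\medskip
It is convenient to treat families algebraically. Let $F\supset\C$ be a field with two commuting derivations $\partial,\partial'$ that vanish on $\C$. They extend uniquely to the algebraic closure $\bar F$. An element killed by both is called a {\em constant}.

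A matrix $A\in\Mat_m(F)$ is {\em isospectral} if its eigenvalues are constants. It is then conjugate over $\bar F$ to a constant Jordan matrix. So the linear equations $\partial A=[x,A]$ and $\partial'A=[x',A]$ are solvable over $\bar F$, hence over $F$. We put
$$\varpi(A)=\tr(A[x,x'])=\tr(x\,\partial'A)=-\tr(x'\,\partial A).$$
The last two expressions show that $\varpi(A)$ does not depend on the choice of $x,x'$. It is unchanged by adding a constant scalar to $A$ and by conjugating $A$ with a constant matrix. It is additive on direct sums, and $\varpi(cA)=c\,\varpi(A)$ for a constant $c$.

\begin{lem} \label{tri}
Let $A\in\Mat_m(F)$ be isospectral.
\begin{itemize}
\item[\rm(a)] If $g\in GL_m(\bar F)$ and $g^{-1}Ag$ is upper triangular, then
\begin{equation} \label{theta}
\varpi(A)=\Theta(A,g):=\partial'\tr(A\,\partial g\,g^{-1})-\partial\tr(A\,\partial'g\,g^{-1}).
\end{equation}
\item[\rm(b)] Let $\mathcal V$ be a discrete valuation ring with fraction field $F$, stable under $\partial$ and $\partial'$, which contains the entries and the eigenvalues of $A$. Then $\varpi(A)\in\mathcal V$. If the maximal ideal $\mathfrak m$ is also stable, then $\varpi(A)\bmod\mathfrak m=\varpi(A\bmod\mathfrak m)$.
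\end{itemize}
\end{lem}

\paragraph{Proof:}
(a) If $g^{-1}Ag$ is a constant Jordan matrix, take $x=\partial g\,g^{-1}$ and $x'=\partial'g\,g^{-1}$. Differentiation then gives (\ref{theta}). So it is enough to show that $\Theta(A,g)$ is the same for all $g$ that make $A$ upper triangular.

Replacing $g$ by $gb$, with $b$ upper triangular, adds $\sum z_i\,\partial b_{ii}/b_{ii}$ to $\tr(A\,\partial g\,g^{-1})$, where the $z_i$ are the eigenvalues, and similarly for $\partial'$. The $z_i$ are constants and the derivations commute, so $\Theta$ does not change. Given two choices $g_1,g_2$, the Bruhat decomposition of $g_1^{-1}g_2$ gives upper triangular $b_1,b_2$ and a permutation matrix $\sigma$ with $g_2b_2=g_1b_1\sigma$. Since $\sigma$ is constant, $\Theta(A,g_1b_1\sigma)=\Theta(A,g_1b_1)$.

(b) The matrix $A$ preserves a complete flag in $F^m$. Its intersection with $\mathcal V^m$ is a flag of direct summands, so we can take $g\in GL_m(\mathcal V)$. Both claims now follow from (\ref{theta}). \qed

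\medskip
The next proposition is the key step. We shift $M$ by a scalar $w$, show that the resulting form is a polynomial in $w$, and evaluate it at infinity.

\begin{prop} \label{key}
Let $k\supset\C$ be a field with derivations as above, and let $M=(\zeta^d+\mu\zeta^{d-1}+\cdots)K$ have coefficients in $\Mat_n(k)$, with $K\in GL_n(\C)$. Suppose that $\det(M-w)\in\C[\zeta,w]$.
\begin{itemize}
\item[\rm(i)] If $K$ is regular, then $\varpi(C(M))=0$.
\item[\rm(ii)] If $K$ is diagonalizable, then the $\mu_\kappa$ are isospectral and $\varpi(C(M))=-\sum_\kappa\varpi(\mu_\kappa)$.
\end{itemize}
\end{prop}

\paragraph{Proof:}
Let $m=nd$, and treat $w$ as a constant. By (\ref{comp}),
$$C(M-w)v=C(M)v+wK^{-1}v_{d-1}.$$
The characteristic polynomial of this matrix lies in $\C[\zeta,w]$, so $\Omega(w)=\varpi(C(M-w))\in k(w)$ is defined.

{\em Finite values of $w$.} The eigenvalues of $C(M-w)$ lie in the integral closure $\mathcal R$ of $\C[w]$ in a finite extension of $\C(w)$. The ring $k\otimes_\C\mathcal R$ is the coordinate ring of a smooth irreducible affine curve over $k$, and the derivations act on it through the first factor. Its localizations at maximal ideals are discrete valuation rings, stable under the derivations. By Lemma \ref{tri}(b), $\Omega$ lies in all of them, and hence in $k\otimes\mathcal R$. So $\Omega\in k(w)$ is integral over $k[w]$, that is, it is a polynomial.

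If $\mathfrak n\subset\mathcal R$ is a maximal ideal containing $w$, then $k\otimes\mathfrak n$ is a stable maximal ideal with residue field $k$. The same lemma gives $\Omega(0)=\varpi(C(M))$. It therefore suffices to show that $\Omega$ has the stated value as its limit at infinity.

{\em Rescaling at infinity.} Put $w=t^{-d}$, and let $\Delta$ be the operator on $W$ that multiplies $v_j$ by $t^{-j}$. Then $A=t\,\Delta\,C(M-t^{-d})\,\Delta^{-1}$ is a polynomial in $t$, of the form
$$A=A_0+tA_1+O(t^2),\qquad A_0=C(\zeta^d-K^{-1}),\qquad A_1v=-\zeta^{d-1}\mu\,v_{d-1}.$$
Here $A_0$ has entries in $\C$, and
\begin{equation} \label{scale}
\varpi(A)=t\,\Omega(t^{-d}).
\end{equation}

{\em Case (i).} The cokernel of $A_0-\lambda$ is isomorphic to that of $\lambda^d-K^{-1}$, so $A_0$ is regular. The operator $x\mapsto[x,A]$ on $\Mat_m(k[[t]])$ thus has rank $m^2-m$ modulo $t$. Over $k((t))$ its rank is at most $m^2-m$, so its image is a direct summand.

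The matrix $t^{-1}\partial A$ has entries in $k[[t]]$ and lies in the image over $k((t))$. Hence it lies in the image over $k[[t]]$, and we can take $x=O(t)$. In the same way $x'=O(t)$. So $\varpi(A)=O(t^2)$, and by (\ref{scale}) the limit of $\Omega$ is zero.

{\em Case (ii).} Now $A_0$ is diagonalizable. For every $\kappa$ and each of the $d$ solutions of $\lambda^d=\kappa^{-1}$, it has the eigenspace $e_\lambda V_\kappa$, where $e_\lambda=(\zeta^d-\lambda^d)/(\zeta-\lambda)$. The projection to this eigenspace is
$$v\mapsto \frac{e_\lambda\,\pi_\kappa v(\lambda)}{d\lambda^{d-1}},$$
so the corresponding diagonal block of $A_1$ is $-\mu_\kappa/d$.

Removing the off-diagonal blocks order by order, we find $g=I+tg_1+\cdots\in GL_m(k[[t]])$ such that
$$A'=g^{-1}Ag=\bigoplus_\lambda\big(\lambda+tB_\lambda(t)\big),\qquad B_\lambda(0)=-\mu_\kappa/d .$$
If $g'$ makes $A'$ upper triangular, then $\Theta(A,gg')=\Theta(A,g)+\Theta(A',g')$. So Lemma \ref{tri}(a) gives $\varpi(A)=\Theta(A,g)+\varpi(A')$. Since
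$$\tr(A\,\partial g\,g^{-1})=t\,\partial\tr(A_0g_1)+O(t^2),$$
and similarly for $\partial'$, we have $\Theta(A,g)=O(t^2)$. Therefore
$$\Omega(t^{-d})=\sum_\lambda\varpi(B_\lambda)+O(t).$$

The eigenvalues of $B_\lambda$ are integral over $k[[t]]$ and have the form $(z-\lambda)/t$, with $z$ an eigenvalue of $A$. So they lie in $\C[[t^{1/e}]]$ for some $e$, and in particular $\mu_\kappa$ is isospectral. By Lemma \ref{tri}(b) with $\mathcal V=k[[t^{1/e}]]$, the value of $\varpi(B_\lambda)$ at $t=0$ is $-\varpi(\mu_\kappa)/d$. Each $\kappa$ occurs $d$ times, which gives the claim. \qed

\subsection{Regular and diagonalizable leading coefficients}

\paragraph{Proof of Theorem \ref{explicit}:}
We first check involutivity and invariance in (ii). The entries of $\mu_\kappa$ are functions $h_\nu$. By (\ref{moment}), different blocks commute, and the brackets within one block are the Sklyanin brackets of $\zeta+\mu_\kappa$. Up to a constant factor, the second polynomial in (\ref{ints}) is $\det(M_\kappa-w)$, where $M_\kappa=(\zeta+\mu_\kappa)G_\kappa^{-1}$. So all the functions (\ref{ints}) are in involution. If $G$ commutes with the $K_j$, they are integrals by Lemma \ref{cyc}.

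Let $Z$ be an irreducible component of a level set, either of the spectral invariants for regular $K$, or of the functions (\ref{ints}). Put $k=\C(Z)$, and regard $M$ as the generic point of $Z$. Let $\partial,\partial'$ be any two partial derivatives with respect to a transcendence basis of $k$. By Lemma \ref{form},
$$\omega(\partial M,\partial'M)=-\varpi(C(M)).$$
For regular $K$ this vanishes by Proposition \ref{key}(i). In case (ii) it equals $\sum\varpi(\mu_\kappa)$. Each $G_\kappa^{-1}$ is regular and $C(M_\kappa)=-\mu_\kappa$, so every term vanishes by Proposition \ref{key}(i) applied to $M_\kappa$. Thus $Z$ is isotropic, and $\dim Z\le q$.

Let $q'$ be the number of independent functions in our set. Involutivity gives $q'\le q$, and the theorem on dimensions of fibres gives $\dim Z\ge2q-q'$. Hence $q'=q=\dim Z$.

Finally, suppose that the spectral invariants are complete and $K$ is not regular. Then $K$ has two Jordan blocks with the same eigenvalue, so its centralizer contains $\nu,\nu'$ with $\xi=[\nu',\nu]\neq0$. Two functions that commute with a complete set commute with each other. So $h_\xi=0$ on $\Sigma$, and by (\ref{moment}) $\xi$ commutes with every element of $\Sigma K^{-1}=\Sigma_I(\bs)$. This set is invariant under conjugation, and the conjugates of $\xi$ span $\mathfrak{sl}_n$. Its elements are therefore scalar, so $\Sigma$ is a point, contrary to the hypothesis. \qed

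\subsection{Arbitrary leading coefficients}

A commuting family need not be a limit of simultaneously diagonalizable families. For $n\ge4$, the block matrices $\left(\begin{smallmatrix}I&*\\0&I\end{smallmatrix}\right)$ with blocks of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ generate a commutative algebra of dimension greater than $n$, which is impossible for such a limit. We therefore deform only the product $K$, and restore the invariance under the individual $K_j$ afterwards.

\begin{lem}[Ziglin] \label{ziglin}
Let $\mathcal A$ be an algebra of rational functions on an irreducible variety. Let $f_1,\dots,f_q\in\mathcal A((\varepsilon))$ satisfy $\dd f_1\wedge\dots\wedge\dd f_q\neq0$, where $\dd$ does not act on $\varepsilon$. Then the algebra $\C[\varepsilon,\varepsilon^{-1},f_1,\dots,f_q]$ contains $q$ elements of $\mathcal A[[\varepsilon]]$ whose values at $\varepsilon=0$ are independent.
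\end{lem}

\paragraph{Proof:}
After multiplying by powers of $\varepsilon$ we may assume that $f_i\in\mathcal A[[\varepsilon]]$. We use induction on the order in $\varepsilon$ of $\dd f_1\wedge\dots\wedge\dd f_q$. If it is zero, we are done. Otherwise the values $f_i(0)$ satisfy a non-trivial polynomial relation $\Phi=0$, which we choose of least degree. Then some partial derivative $\Phi_j$ is non-zero on $(f_1(0),\dots,f_q(0))$. Replace $f_j$ by $\varepsilon^{-1}\Phi(f_1,\dots,f_q)\in\mathcal A[[\varepsilon]]$. The wedge product is multiplied by $\varepsilon^{-1}\Phi_j(f_1,\dots,f_q)$, so its order drops by one. \qed

\begin{lem} \label{unip}
Let $\mathcal B\subset\mathcal F$ be a Poisson subalgebra that contains a complete set. Let $h\in\mathcal B$ be such that the derivation $\mathcal D=\{h,\cdot\}$ is locally nilpotent. Then the Poisson subalgebra $\{f\in\mathcal B:\mathcal Df=0\}$ also contains a complete set.
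\end{lem}

\paragraph{Proof:}
Let $f_1,\dots,f_q\in\mathcal B$ be independent and in involution. The same is true of the elements $e^{t\mathcal D}f_i\in\mathcal B[t]$. Put
$$\mathcal H=\C[t,t^{-1},e^{t\mathcal D}f_1,\dots,e^{t\mathcal D}f_q].$$
Let $\mathcal C\subset\mathcal B$ be the algebra of constant terms of those elements of $\mathcal H$ that contain no positive power of $t$. It is Poisson commutative. By Lemma \ref{ziglin} with $\varepsilon=t^{-1}$, it contains $q$ independent functions.

The derivation $\mathcal D-\partial/\partial t$ kills each $e^{t\mathcal D}f_i$, so it preserves $\mathcal H$. It sends $f+O(t^{-1})$ to $\mathcal Df+O(t^{-1})$. Hence $\mathcal D\mathcal C\subset\mathcal C$. If $\mathcal D\mathcal C=0$, we are done.

Otherwise let $\mathcal C_0$ be the kernel of $\mathcal D$ in $\mathcal C$. By local nilpotency there is $u\in\mathcal C$ with $0\neq c:=\mathcal Du\in\mathcal C_0$. If $f\in\mathcal C$ and $\mathcal D^{j+1}f=0$, then $c^jf-u^j\mathcal D^jf/j!$ is killed by $\mathcal D^j$. By induction on $j$ we get $\mathcal C\subset\mathcal C_0[c^{-1},u]$. So $\mathcal C_0$ contains $q-1$ independent functions.

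The function $h$ commutes with them. It is also independent of them, because the derivation $\{u,\cdot\}$ kills $\mathcal C_0$ while $\{u,h\}=-c\neq0$. Together with $h$ they form the required set. \qed

\paragraph{Proof of Theorem \ref{main}:}
We may assume $q>0$. Write $K_j=S_j\exp\nu_j$, with $S_j$ diagonalizable and $\nu_j$ nilpotent, both polynomials in $K_j$. All these matrices commute with each other and with $K$. Let $\mathcal B\subset\mathcal F$ be the Poisson algebra of cyclic functions that are invariant under conjugation by all $S_j$.

We first show that $\mathcal B$ contains a complete set. The $S_j$ are simultaneously diagonalizable, so some regular matrix $G$ commutes with all of them. Put $J=I+\varepsilon K^{-1}G$. For all but finitely many $\varepsilon$, the matrix $KJ=K+\varepsilon G$ is invertible and regular, and $M\mapsto MJ$ is a symplectic isomorphism from $\Sigma$ to $\Sigma_{KJ}(\bs)$. By Theorem \ref{explicit}(i), the coefficients of
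$$\det(M(\zeta)J-w)$$
are elements of $\mathcal F[\varepsilon]$ in involution, and $q$ of them are independent.

For small $\varepsilon$, and for $P,Q$ as in the definition of a cyclic function, each coefficient $f$ satisfies
\begin{equation} \label{twist}
f(PQ)=f(Q\,JPJ^{-1}),\qquad f(S_jMS_j^{-1})=f(M).
\end{equation}
The first identity holds because $\det(PQJ-w)=\det(QJP-w)$, and the second because $S_j$ commutes with $J$. Involutivity and (\ref{twist}) are inherited by polynomials in these coefficients and $\varepsilon^{\pm1}$. So Lemma \ref{ziglin} gives $q$ elements of $\mathcal F[\varepsilon]$ with the same properties, whose values at $\varepsilon=0$ are independent. Since $J=I$ at $\varepsilon=0$, these values form a complete set in $\mathcal B$.

Next consider the functions $h_{\nu_1},\dots,h_{\nu_N}$. They belong to $\mathcal B$ by Lemma \ref{cyc}, and they commute with each other by (\ref{moment}). The derivation $\{h_{\nu_j},\cdot\}$ generates conjugation by $\exp(t\nu_j)$. This conjugation is polynomial in $t$, so the derivation is locally nilpotent on $\mathcal F$.

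Applying Lemma \ref{unip} to $h_{\nu_1},\dots,h_{\nu_N}$ in turn, we obtain a complete set in $\mathcal B$ that commutes with all of them. Its elements are cyclic, and they are invariant under conjugation by every $K_j=S_j\exp\nu_j$. By Lemma \ref{cyc} they are integrals of every transfer map. \qed

\subsection{Examples and degenerate limits}

\subsubsection*{Matrix KdV solitons}

The Lax matrices of the Goncharenko--Veselov map \cite{gv,rv} are $L_j=\zeta-\lambda_j+2\lambda_jP_j$, where $\lambda_j\neq0$ and $P_j$ is a projector of fixed rank. Here $K=I$, and $\mu=\sum_j\lambda_j(2P_j-I)$. Let $G$ be diagonal with distinct non-zero entries. By Theorem \ref{explicit}(ii), the coefficients of
$$\det(L_N\cdots L_1-w)\qquad\text{and}\qquad\det(\zeta+\mu-wG)$$
form a complete set of integrals, for all $n$, all $N$ and all ranks. This settles the integrability question left open in \cite{rv}.

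\subsubsection*{The $3\times3$ maps on $\C^4\times\C^4$}

The four parameter family of \cite{kp}, which contains the Boussinesq map, is defined on four dimensional leaves with scalar leading coefficient. Its extension in \cite{akp} has diagonal leading coefficients. In both cases a chain of period $N$ has dimension $4N$, and (\ref{ints}) provides $2N$ independent integrals in involution.

\subsubsection*{Degenerate YB maps}

Maps with singular leading coefficients, such as the generalized Adler--Yamilov map of \cite[Section 3.4]{kp}, are obtained as limits of the maps above. Integrability survives such a limit, even if the original integrals become dependent.

\begin{cor}
Let a chain with diagonal leading coefficients depend on a small parameter $\varepsilon\neq0$, and let $x=(x_1,\dots,x_{2q})$ be local coordinates on it. Suppose that the coefficients of the Lax matrices are convergent series in $\C(x)((\varepsilon))$. Suppose also that the brackets $\{x_i,x_j\}$ and the components of a transfer map $T_\varepsilon$ are convergent series in $\C(x)[[\varepsilon]]$, and that $T_0$ is birational. Then $T_0$ has $q$ independent rational integrals that are in involution for the limit bracket.
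\end{cor}

\paragraph{Proof:}
For small $\varepsilon\neq0$ the eigenspaces of the diagonal matrix $K$ do not depend on $\varepsilon$. With a fixed diagonal $G$, the complete set of integrals (\ref{ints}) therefore lies in $\C(x)((\varepsilon))$. Lemma \ref{ziglin} gives integrals $f_1,\dots,f_q\in\C(x)[[\varepsilon]]$ in involution whose values at $\varepsilon=0$ are independent. Now set $\varepsilon=0$ in the identities $f_i\circ T_\varepsilon=f_i$ and $\{f_i,f_j\}=0$. \qed

\section{Conclusion} \label{concl}

We have shown that any symplectic leaves of matrix polynomials with commuting invertible leading coefficients carry a symplectic YB map, and that all its transfer maps are Liouville integrable. The hypotheses on the leading coefficients cannot simply be dropped. Commutativity is forced by the top degree terms of (\ref{lax}). For the commuting singular matrices $A=\mathrm{diag}(1,0)$ and $B=\mathrm{diag}(0,1)$, the equation $(U-\zeta A)(V-\zeta B)=(Y-\zeta B)(X-\zeta A)$ implies $x_{21}+y_{21}=0$, so it has no solution for generic $X,Y$.

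Two questions remain. Singular leading coefficients have been treated here only through limits, and a direct theory of the cases where re-factorization is possible would be of interest. Also, outside the cases of Theorem \ref{explicit}, the integrals of Theorem \ref{main} come from Lemmas \ref{ziglin} and \ref{unip} and not from a closed formula. We do not know whether they can always be chosen as functions of the spectral invariants and the linear functions $h_\nu$.

\end{document}
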